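\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\td}{\tilde d}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Three axioms for weak bimonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
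B\"ohm, Lack and Street characterized weak bimonads on a Cauchy complete
monoidal category by five axioms. We show that three of them can be replaced
by two equations at the unit object. The second equation is automatic in the
usual base categories, such as modules over a commutative ring and tensor
categories, so there two of the five axioms are redundant. We determine
exactly the categories in which this redundancy occurs. For every additive
Cauchy complete base we find all sufficient subsets of the five axioms, and we
give a symmetric monoidal abelian category over which none can be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{weak bialgebra} \cite{BNS}, \cite{Nill} is an algebra and a coalgebra
subject to five compatibility conditions. The comultiplication is
multiplicative, two axioms weaken the multiplicativity of the counit, and two
weaken the comultiplicativity of the unit. Szlach\'anyi \cite{Szl} explained
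the meaning of this list: it makes the category of modules monoidal, with a
separable Frobenius forgetful functor.

B\"ohm, Lack and Street \cite{BLS} took this property as the definition of a
\emph{weak bimonad} on a monoidal category $\M$, thereby extending also the
bimonads of Moerdijk \cite{Moe}. Their main theorem \cite[Theorem 1.5]{BLS}
describes the weak bimonad structures on a monad $T$, when idempotents split
in $\M$, as the opmonoidal structures on the functor $T$ which obey five
axioms. These are recalled below as (W1)--(W5), and they specialize to the
five conditions on a weak bialgebra. The theorem is the practical means of
recognizing weak bimonads; see for instance \cite{CB}.

The relations between the axioms have been studied for algebras. The strongest
redundancy result that we know is due to Nill \cite[Corollary 3.9]{Nill}: for a
finite dimensional algebra over a field with a multiplicative
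comultiplication, any three of the four unit and counit axioms imply the
fourth. B\"ohm, Caenepeel and Janssen \cite{BCJ} traced the role of each axiom
over a commutative ring, without finiteness assumptions. We are not aware of
any redundancy or independence result for monads.

In this paper we shorten the list in the theorem of B\"ohm, Lack and Street,
and find out how far it can be shortened. Over the usual base categories
\emph{two} of the four unit and counit axioms are enough, provided that they
are taken from opposite sides, and one of the two is needed only at the unit
object. This goes beyond Nill's result already for finite dimensional
algebras.

In Section \ref{sec:ax} we prove that, in any monoidal category, (W1), (W2)
and (W3) can be replaced by two equations involving no variable objects. One
is a special case of (W1), and the other is a snake equation for a retract of
$TK$, where $K$ is the monoidal unit. The opposite snake equation follows from
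the remaining conditions. Hence (W1), (W4) and (W5) suffice whenever $\M$ is
\emph{right finite}, meaning that one snake equation for a self-duality
implies the other. This covers modules over any commutative ring and all
linear categories with finite dimensional hom spaces. Nothing is assumed about
the monad.

In Section \ref{sec:base} we show that (W1), (W4) and (W5) always make this
retract of $TK$ a separable monoid and comonoid obeying one of the two
Frobenius laws. We deduce that these three axioms characterize weak bimonads
on a Cauchy complete $\M$ if and only if all such objects of $\M$ obey the
other Frobenius law too.

In Section \ref{sec:wba} we specialize to algebras over a commutative ring. An
algebra and coalgebra with multiplicative comultiplication turns out to be a
weak bialgebra as soon as
$$
(1\ot\Delta(1))(\Delta(1)\ot 1)=\Delta^2(1)
\qquad\text{and}\qquad
\eps(bh)=\eps(b1_{(1)})\,\eps(1_{(2)}h).
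$$
A four dimensional example shows that the order of the factors in the first
equation matters.

In Section \ref{sec:indep} we list, for every additive Cauchy complete
monoidal category, all subsets of the five axioms which imply the others.
Right finiteness is then necessary as well as sufficient for the reduction to
(W1), (W4) and (W5). It can fail, and there is a symmetric monoidal abelian
category over which the five axioms are independent.

\subsection*{Notation and conventions.}
We suppress the coherence isomorphisms of a monoidal category $(\M,\ot,K)$,
and write $X$ for the identity morphism of $X$. The \emph{mirror image} of a
statement is obtained by reversing $\ot$. A category is \emph{Cauchy complete}
if its idempotents split. In an \emph{additive} monoidal category, $\ot$ is
required to be additive in each variable.

A \emph{dual} of $X$ is an object $X^*$ with morphisms $\ev_X:X^*\ot X\to K$
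and $\coev_X:K\to X\ot X^*$ obeying the two snake equations; we then call $X$
a \emph{predual} of $X^*$. Transposition is an anti-isomorphism between the
endomorphism monoids of $X$ and $X^*$. So if $\M$ is Cauchy complete, a
(proper) retract of $X$ has a dual which is a (proper) retract of $X^*$, and
likewise for preduals.

\section{Weak bimonads and a reduced set of axioms}\label{sec:ax}

Let $F$ be a functor from a monoidal category $(\N,\bx)$ to $\M$, equipped
with a monoidal structure $(p,p_0)$ and an opmonoidal structure $(i,i_0)$. We
call $F$ \emph{split} if each $p_{X,Y}\circ i_{X,Y}$ is an identity. It is
\emph{separable Frobenius} \cite{Szl} if, in addition,
\begin{align}
(p_{X,Y}\ot FZ)\circ(FX\ot i_{Y,Z})&=i_{X\bx Y,Z}\circ p_{X,Y\bx Z},\tag{F1}\\
(FX\ot p_{Y,Z})\circ(i_{X,Y}\ot FZ)&=i_{X,Y\bx Z}\circ p_{X\bx Y,Z}.\tag{F2}
\end{align}
A \emph{weak bimonad} \cite{BLS} is a monad $(T,m,u)$ on $\M$ together with a
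monoidal structure on its category of algebras $\M^T$ and a separable
Frobenius structure on the forgetful functor $U:\M^T\to\M$. Write
$(A\Box B,a\Box b)$ for the product of the algebras $(A,a)$ and $(B,b)$, and
$(R,a_R)$ for the unit algebra. Whenever $U$ is both monoidal and opmonoidal,
the functor $T$ is opmonoidal via
\begin{equation}\label{eq:tau}
\tau_{X,Y}=i_{TX,TY}\circ(m_X\Box m_Y)\circ Tp_{TX,TY}\circ T(u_X\ot u_Y),
\qquad \tau_0=i_0\circ a_R\circ Tp_0;
\end{equation}
see \cite[Proposition 1.4]{BLS}.

By an \emph{opmonoidal datum} on $\M$ we mean a monad $(T,m,u)$ with an
opmonoidal structure $(\tau,\tau_0)$ on the functor $T$, no compatibility
being assumed. We put
$$
H=TK,\qquad \eta=u_K:K\to H,\qquad \eps=\tau_0:H\to K,
$$
and
$$
\sigma_X=(TX\ot(\eps\circ m_K))\circ\tau_{X,H},\qquad
\bar\sigma_X=((\eps\circ m_K)\ot TX)\circ\tau_{H,X},
$$
$$
\nu_{X,Y}=\tau_{X,Y}\circ u_{X\ot Y},\qquad
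\nu_{X,Y,Z}=(\tau_{X,Y}\ot TZ)\circ\nu_{X\ot Y,Z}.
$$
In this notation, the axioms (1.3)--(1.7) of \cite{BLS} require that, for all
objects $X,Y,Z$,
\begin{gather}
m_X\circ T(\sigma_X\circ u_{X\ot H})=\sigma_X,\tag{W1}\\
m_X\circ T(\bar\sigma_X\circ u_{H\ot X})=\bar\sigma_X,\tag{W2}\\
(TX\ot m_Y\ot TZ)\circ(\nu_{X,TY}\ot TZ)\circ(X\ot\nu_{Y,Z})=\nu_{X,Y,Z},\tag{W3}\\
(TX\ot m_Y\ot TZ)\circ(TX\ot\nu_{TY,Z})\circ(\nu_{X,Y}\ot Z)=\nu_{X,Y,Z},\tag{W4}\\
(m_X\ot m_Y)\circ\tau_{TX,TY}\circ T\tau_{X,Y}=\tau_{X,Y}\circ m_{X\ot Y}.\tag{W5}
\end{gather}
Taking mirror images exchanges (W1) with (W2), and (W3) with (W4).

\begin{theorem}[{\cite[Theorem 1.5]{BLS}}]\label{thm:BLS}
If $\M$ is Cauchy complete, then weak bimonad structures on a monad $T$
correspond, via \eqref{eq:tau}, to opmonoidal structures on the functor $T$
which satisfy \textup{(W1)--(W5)}.
\end{theorem}

Our replacement for (W1), (W2) and (W3) involves the morphisms
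\begin{align*}
s&=\sigma_K\circ u_H:H\to H,\\
D&=\nu_{K,K}:K\to H\ot H,\\
\beta&=((\eps\circ m_K)\ot(\eps\circ m_K))\circ\nu_{H,H}:H\ot H\to K.
\end{align*}
(The morphism $s$ is called $\sqcap$ in \cite{BLS}.) It consists of the
\emph{counit condition} and the \emph{snake condition}
\begin{gather}
\eps\circ m_K\circ Ts=\eps\circ m_K,\tag{C}\\
(\beta\ot s)\circ(H\ot D)=s.\tag{S}
\end{gather}
Since $\eps\circ\sigma_K=\eps\circ m_K$, condition (C) is the case $X=K$ of
(W1), composed with $\eps$.

\begin{definition}\label{def:finite}
A monoidal category is \emph{right finite} if, for every object $X$ and all
morphisms $d:K\to X\ot X$ and $b:X\ot X\to K$,
$$
(X\ot b)\circ(d\ot X)=X\qquad\text{implies}\qquad (b\ot X)\circ(X\ot d)=X.
$$
We refer to these as the \emph{first} and the \emph{second snake equation}.
The category is \emph{left finite} if the second always implies the first.
\end{definition}

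For vector spaces this says that a one-sided inverse of a square matrix is
two-sided. Further examples are given in Proposition \ref{prop:finite}. Here
is our main result.

\begin{theorem}\label{thm:main}
Consider an opmonoidal datum on a monoidal category $\M$.
\begin{enumerate}
\item The axioms \textup{(W1)--(W5)} hold if and only if \textup{(W4)},
\textup{(W5)}, \textup{(C)} and \textup{(S)} hold.
\item If $\M$ is Cauchy complete and right finite, then \textup{(S)} follows
from \textup{(W4)}, \textup{(W5)} and \textup{(C)}.
\end{enumerate}
Thus, on a Cauchy complete right finite category, weak bimonad structures on a
monad $T$ correspond to opmonoidal structures on the functor $T$ which satisfy
\textup{(C)}, \textup{(W4)} and \textup{(W5)}; equivalently, \textup{(W1)},
\textup{(W4)} and \textup{(W5)}.
\end{theorem}

The proof takes up most of this section. From here until its end, we fix an
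opmonoidal datum satisfying (W5).

A \emph{semialgebra} is an object $A$ with a morphism $\alpha_A:TA\to A$ such
that $\alpha_A\circ m_A=\alpha_A\circ T\alpha_A$. A morphism $f:A\to B$
between semialgebras is \emph{$T$-linear} if
$f\circ\alpha_A=\alpha_B\circ Tf$. The object $TX$ always carries the free
action $m_X$, so $\alpha_A$ is $T$-linear. The morphism
$e_A=\alpha_A\circ u_A$ obeys
$$
e_A\circ\alpha_A=\alpha_A=\alpha_A\circ Te_A .
$$
It is therefore idempotent, and it is the identity exactly when $A$ is a
$T$-algebra. Any $T$-linear $f:A\to B$ obeys $f\circ e_A=e_B\circ f$.

By (W5), the product of two semialgebras is a semialgebra via
$\alpha_{A\ot B}=(\alpha_A\ot\alpha_B)\circ\tau_{A,B}$, and $\tau_{X,Y}$ is
$T$-linear. This product is associative, and products of $T$-linear morphisms
are $T$-linear. We write
$$
E_{A,B}=e_{A\ot B},\qquad E_{A,B,C}=e_{A\ot B\ot C}.
$$
The formula for $\alpha_{A\ot B}$ shows that $E_{A,B}$ is unchanged on
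composing it, on either side, with $e_A\ot B$ or with $A\ot e_B$. In
particular, $E_{A,B,C}$ is unchanged on composing it with $E_{A,B}\ot C$ or
with $A\ot E_{B,C}$. We call this \emph{absorption}. Define
\begin{align*}
r_A&=(A\ot\eps)\circ E_{A,H}:A\ot H\to A,&
c_A&=E_{A,H}\circ(A\ot\eta):A\to A\ot H,\\
l_A&=(\eps\ot A)\circ E_{H,A}:H\ot A\to A,&
k_A&=E_{H,A}\circ(\eta\ot A):A\to H\ot A.
\end{align*}
These are natural with respect to $T$-linear morphisms. Since
$m_K\circ T\eta=H$, we have
\begin{equation}\label{eq:eta}
\alpha_{A\ot H}\circ T(A\ot\eta)=(\alpha_A\ot H)\circ\tau_{A,K},\qquad
\alpha_{H\ot A}\circ T(\eta\ot A)=(H\ot\alpha_A)\circ\tau_{K,A}.
\end{equation}
So counitality of $\tau$ gives
\begin{gather}
r_A\circ(A\ot\eta)=e_A=l_A\circ(\eta\ot A),\label{eq:unit}\\
(A\ot\eps\ot B)\circ E_{A,H,B}\circ(A\ot\eta\ot B)=E_{A,B}.\label{eq:middle}
\end{gather}
Note also that
$$
s=r_H\circ(\eta\ot H),\qquad D=c_H\circ\eta=k_H\circ\eta,\qquad
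\beta=\eps\circ r_H=\eps\circ l_H .
$$
We shall need two more endomorphisms of $H$, the first of which is the mirror
image of $s$:
$$
t=l_H\circ(H\ot\eta),\qquad \zeta=(\beta\ot H)\circ(H\ot D).
$$
Condition (S) says that $s\circ\zeta=s$.

The next lemma is a variant of \cite[Theorem 1.10]{BLS}.

\begin{lemma}\label{lem:translate}
The axioms \textup{(W1)--(W4)} are equivalent, respectively, to the following
conditions, imposed either on all semialgebras or on all $T$-algebras:
\begin{enumerate}
\item $r_A$ is $T$-linear;
\item $l_A$ is $T$-linear;
\item $(E_{A,B}\ot C)\circ(A\ot E_{B,C})=E_{A,B,C}$;
\item $(A\ot E_{B,C})\circ(E_{A,B}\ot C)=E_{A,B,C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r_A\circ\alpha_{A\ot H}=\alpha_A\circ\sigma_A$ and
$r_A=\alpha_A\circ\sigma_A\circ u_{A\ot H}$. So (1) says that
$$
\alpha_A\circ\sigma_A=\alpha_A\circ m_A\circ T(\sigma_A\circ u_{A\ot H}),
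$$
which follows from (W1). Taking $A=TX$ and precomposing with $T(u_X\ot H)$, we
recover (W1).

Axiom (W3) is the equation (3) for the free algebras $TX,TY,TZ$, precomposed
with $u_X\ot u_Y\ot u_Z$. Conversely, take $X,Y,Z$ to be $A,B,C$ in this form
of (W3), and postcompose with $\alpha_A\ot\alpha_B\ot\alpha_C$. As the actions
are $T$-linear, the result is (3) precomposed with $e_A\ot e_B\ot e_C$, and
this morphism is absorbed by both sides. The other two claims are mirror
images of these.
\end{proof}

Call a morphism $f:H\to H$ \emph{negligible} if
$\eps\circ m_K\circ Tf=\eps\circ m_K$. Thus (C) says that $s$ is negligible.
This follows from (W1), and symmetrically (W2) makes $t$ negligible. For a
negligible $f$, naturality of $\tau$ gives
\begin{equation}\label{eq:neg1}
(\eps\ot A)\circ\alpha_{H\ot A}\circ T(f\ot A)=(\eps\ot A)\circ\alpha_{H\ot A}
\end{equation}
and its mirror image. Consequently
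\begin{equation}\label{eq:neg2}
\begin{gathered}
l_A\circ(f\ot A)=l_A,\qquad r_A\circ(A\ot f)=r_A,\\
s\circ f=s,\qquad t\circ f=t,\qquad \zeta\circ f=\zeta .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:W4}
If \textup{(W4)} holds then, for all semialgebras $A$ and $B$,
\begin{gather}
l_{A\ot B}=E_{A,B}\circ(l_A\ot B),\label{eq:lAB}\\
E_{A,B}=(A\ot l_B)\circ(c_A\ot B),\label{eq:E}\\
k_B=(H\ot l_B)\circ(D\ot B),\qquad l_B=l_B\circ(t\ot B),\label{eq:k}\\
s=(H\ot\beta)\circ(D\ot H),\qquad t\circ\zeta=\zeta=\zeta\circ t.\label{eq:snake}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem:translate}\,(4) for the triple $H,A,B$, followed by
$\eps\ot A\ot B$, is \eqref{eq:lAB}. For the triple $A,H,B$, substituted in
\eqref{eq:middle}, it gives \eqref{eq:E}. Put $A=H$ in \eqref{eq:E}.
Precomposing with $\eta\ot B$, respectively postcomposing with $\eps\ot B$, we
get the two equations \eqref{eq:k}.

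Now put $B=H$ in \eqref{eq:k}. The first equation, postcomposed with
$H\ot\eps$, is the formula for $s$. Precomposed with $\eta$, it reads
$D=(H\ot t)\circ D$, whence $t\circ\zeta=\zeta$. The second equation,
postcomposed with $\eps$, reads $\beta=\beta\circ(t\ot H)$, whence
$\zeta\circ t=\zeta$.
\end{proof}

For finite dimensional algebras, the following is
\cite[Lemma 2.8\,(iv)]{Nill}.

\begin{lemma}\label{lem:W2}
If \textup{(W4)} holds and $t$ is negligible, then \textup{(W2)} holds.
Symmetrically, \textup{(W3)} and \textup{(C)} imply \textup{(W1)}.
\end{lemma}

\begin{proof}
Let $A$ be a semialgebra. The morphism
$\kappa=(H\ot\alpha_A)\circ\tau_{K,A}:TA\to H\ot A$ is $T$-linear. It obeys
$(\eps\ot A)\circ\kappa=\alpha_A$ and, by \eqref{eq:eta},
$\kappa\circ u_A=k_A$. Put $g=l_{TA}\circ(H\ot u_A)$. Naturality of $l$,
absorption and \eqref{eq:lAB} give $\alpha_A\circ g=l_A$ and
$$
\kappa\circ g=l_{H\ot A}\circ(H\ot k_A)=l_{H\ot A}\circ(H\ot\eta\ot A)
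=E_{H,A}\circ(t\ot A).
$$
Therefore
\begin{align*}
\alpha_A\circ Tl_A&=\alpha_A\circ m_A\circ Tg
=(\eps\ot A)\circ\kappa\circ m_A\circ Tg\\
&=(\eps\ot A)\circ\alpha_{H\ot A}\circ T(\kappa\circ g)
=(\eps\ot A)\circ\alpha_{H\ot A}\circ T(t\ot A).
\end{align*}
By \eqref{eq:neg1} this equals
$(\eps\ot A)\circ\alpha_{H\ot A}=l_A\circ\alpha_{H\ot A}$. So $l_A$ is
$T$-linear.
\end{proof}

The central step is an averaging argument, of the kind used in the proof of
Maschke's theorem.

\begin{proposition}\label{prop:W3}
Conditions \textup{(W4)}, \textup{(C)} and \textup{(S)} imply \textup{(W2)}
and \textup{(W3)}.
\end{proposition}

\begin{proof}
By (S) and \eqref{eq:snake}, $s\circ t=s\circ\zeta\circ t=s\circ\zeta=s$. As
$s$ is negligible,
$$
\eps\circ m_K\circ Tt=\eps\circ m_K\circ T(s\circ t)=\eps\circ m_K .
$$
So $t$ is negligible, and (W2) holds by Lemma \ref{lem:W2}. Moreover
$t\circ s=t$ by \eqref{eq:neg2}, so that
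$$
\zeta=t\circ\zeta=t\circ s\circ\zeta=t\circ s=t .
$$

Since $l_A$ is now $T$-linear, naturality of $l$ gives
$l_A\circ(H\ot l_A)=l_A\circ l_{H\ot A}$. By \eqref{eq:lAB} this becomes
\begin{equation}\label{eq:assoc}
l_A\circ(H\ot l_A)=l_A\circ(l_H\ot A).
\end{equation}
In particular $\beta\circ(H\ot l_H)=\beta\circ(l_H\ot H)$. Using the formula
\eqref{eq:snake} for $s$, then this identity, and then $\zeta=t$, we obtain
\begin{equation}\label{eq:casimir}
\begin{aligned}
((s\circ l_H)\ot H)\circ(H\ot D)
&=\big(H\ot(\beta\circ(H\ot l_H))\ot H\big)\circ(D\ot H\ot D)\\
&=\big(H\ot(\beta\circ(l_H\ot H))\ot H\big)\circ(D\ot H\ot D)\\
&=(H\ot(t\circ l_H))\circ(D\ot H).
\end{aligned}
\end{equation}

Let $B$ and $C$ be semialgebras, and put $N=B\ot C$, $e=E_{B,C}$ and
$\lambda=l_B\ot C:H\ot N\to N$. By \eqref{eq:assoc} and \eqref{eq:neg2},
\begin{equation}\label{eq:lambda}
\lambda\circ(H\ot\lambda)=\lambda\circ((s\circ l_H)\ot N)
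=\lambda\circ((t\circ l_H)\ot N).
\end{equation}
As $\lambda$ is $T$-linear, \eqref{eq:unit} and absorption give
$\lambda\circ k_N=e\circ\lambda\circ(\eta\ot N)=e$. We expand $k_N$ by
\eqref{eq:k}, noting that $l_N=e\circ\lambda$ by \eqref{eq:lAB}. This shows
that $e$ is its own average:
\begin{equation}\label{eq:average}
e=\lambda\circ(H\ot(e\circ\lambda))\circ(D\ot N).
\end{equation}
Applying in turn \eqref{eq:average}, \eqref{eq:lambda}, \eqref{eq:casimir},
\eqref{eq:lambda} and \eqref{eq:average}, we find
\begin{align*}
\lambda\circ(H\ot e)
&=\lambda\circ(H\ot\lambda)\circ(H\ot H\ot(e\circ\lambda))\circ(H\ot D\ot N)\\
&=\lambda\circ(H\ot(e\circ\lambda))\circ((s\circ l_H)\ot H\ot N)\circ(H\ot D\ot N)\\
&=\lambda\circ(H\ot(e\circ\lambda))\circ(H\ot(t\circ l_H)\ot N)\circ(D\ot H\ot N)\\
&=\lambda\circ(H\ot(e\circ\lambda))\circ(D\ot N)\circ\lambda\\
&=e\circ\lambda .
\end{align*}
By \eqref{eq:E} we have $E_{A,B}\ot C=(A\ot\lambda)\circ(c_A\ot N)$, so this
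morphism commutes with $A\ot e=A\ot E_{B,C}$. In view of Lemma
\ref{lem:translate}, (W3) now follows from (W4).
\end{proof}

\begin{lemma}\label{lem:R}
Assume \textup{(W4)} and \textup{(C)}. Then $s$ is idempotent. Suppose that it
splits as $s=I\circ P$, with $P:H\to R$ and $P\circ I=R$. Then the morphisms
$$
d=(P\ot P)\circ D,\qquad b=\beta\circ(I\ot I)
$$
obey the first snake equation. They obey the second one if and only if
\textup{(S)} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:neg2} we have $s\circ s=s$, $\zeta\circ s=\zeta$ and
$\beta\circ(s\ot H)=\beta=\beta\circ(H\ot s)$. Together with \eqref{eq:snake},
this yields
$$
(R\ot b)\circ(d\ot R)=P\circ s\circ I=R,\qquad
(b\ot R)\circ(R\ot d)=P\circ\zeta\circ I .
$$
The last morphism is the identity exactly when $s\circ\zeta\circ s=s$, that
is, when $s\circ\zeta=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (W4), (W5), (C) and (S) hold, then Proposition \ref{prop:W3} gives (W2) and
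(W3), and Lemma \ref{lem:W2} gives (W1). Conversely, assume (W1)--(W5). Then
$s$ and $t$ are negligible, so (C) holds and $s\circ t=s$. By the mirror image
of \eqref{eq:snake}, (W3) implies $t=\zeta$. Hence (S) holds, which proves
(1). Part (2) follows from Lemma \ref{lem:R}, and the last assertion from
Theorem \ref{thm:BLS}.
\end{proof}

It remains to see that right finiteness is common. We use an observation of
Par\'e; see \cite[Exercise IV.1.4]{ML}. If $d$ and $b$ obey the first snake
equation, then $\varphi=(b\ot X)\circ(X\ot d)$ satisfies
\begin{equation}\label{eq:pare}
(X\ot\varphi)\circ d=d,\qquad b\circ(\varphi\ot X)=b,\qquad
\varphi\circ\varphi=\varphi,
\end{equation}
and an object splitting $\varphi$ is a dual of $X$, with evaluation and
coevaluation induced by $b$ and $d$.

\begin{proposition}\label{prop:finite}
A Cauchy complete monoidal category $\M$ is both left and right finite in each
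of the following cases.
\begin{enumerate}
\item $\M=\Mod(k)$ for a commutative ring $k$.
\item $\M$ is a linear monoidal category over a field, and objects with a dual
have finite dimensional endomorphism algebras.
\item $\M$ is braided, and every split epimorphism $X\to X$ is invertible
whenever $X$ has a dual.
\item $\M$ is cartesian monoidal.
\item There is a jointly faithful family of strong monoidal functors from $\M$
to categories which are left and right finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses are invariant under taking mirror images. So it is enough to
show that $\varphi=X$ whenever the first snake equation holds.

(1) The equation provides a finite dual basis, so $X$ is finitely generated
and projective. After localizing at a prime we may assume that $X$ is free.
Then $d$ and $b$ are square matrices, and the snake equations say that $db=1$
and $bd=1$, respectively.

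(2) The endomorphism algebra $\Lambda$ of $X$ has the same finite dimension as
that of $X^*$, which is $\varphi\Lambda\varphi$. Hence
$\varphi\Lambda\varphi=\Lambda$ and $\varphi=X$.

(3) There are split epimorphisms $X\to X^*\to X^{**}$, and $X^{**}\cong X$
because of the braiding. Their composite is invertible, hence so is the first.

(4) The identity of $X$ factorizes through the terminal object, so $X$ is
terminal.

(5) Each functor of the family sends $\varphi$ to an identity.
\end{proof}

Case (5) includes graded modules, chain complexes, modules and comodules over
a bialgebra, and sheaves of modules on a commutatively ringed space.

\section{The snake condition vs the Frobenius property of the base}
\label{sec:base}

In this section $\M$ is any Cauchy complete monoidal category. We find a
necessary and sufficient condition on $\M$ for (W1), (W4) and (W5) to
characterize the weak bimonads on it.

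\begin{definition}
A \emph{separable half Frobenius monoid} is an object $Q$ with a monoid
structure $(\mu,\eta_Q)$ and a comonoid structure $(\delta,\eps_Q)$ such that
$$
\mu\circ\delta=Q,\qquad \delta\circ\mu=(Q\ot\mu)\circ(\delta\ot Q).
$$
It is \emph{Frobenius} if also $\delta\circ\mu=(\mu\ot Q)\circ(Q\ot\delta)$.
\end{definition}

For such a $Q$ put $d=\delta\circ\eta_Q$, $b=\eps_Q\circ\mu$ and
$\varphi=(b\ot Q)\circ(Q\ot d)$. In computations with $Q$ we describe
morphisms as if objects had elements, writing $d^1\ot d^2$ and
$\td^1\ot\td^2$ for copies of $d$. For instance,
$\varphi(x)=\eps_Q(xd^1)d^2$. No tensor factors are ever permuted, so each
formula abbreviates an equation between morphisms of $\M$.

\begin{lemma}\label{lem:half}
For a separable half Frobenius monoid $Q$, the following hold.
\begin{enumerate}
\item The morphisms $d$ and $b$ obey the first snake equation.
\item $d^1d^2=1$ and $d^1\td^1\ot\td^2d^2=d^1\ot d^2$.
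\item The image $L$ of the idempotent $\varphi$ is a submonoid of $Q$.
\item $Q$ is Frobenius if and only if $\varphi$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The Frobenius law that we are given implies $\delta(x)=d^1\ot d^2x$. So
counitality gives (1) and $\varphi(1)=1$, and separability gives $d^1d^2=1$.
Coassociativity gives
\begin{equation}\label{eq:coass}
d^1\ot\td^1\ot\td^2d^2=\td^1\ot\td^2d^1\ot d^2 .
\end{equation}
Multiplying the first two factors completes the proof of (2). Now tensor
\eqref{eq:coass} on the left with $x\ot y$ and apply
$(b\ot Q)\circ(Q\ot b\ot Q\ot Q)$. The result is
$\varphi(x)\varphi(y)=\varphi(x\varphi(y))$, which proves (3).

If $Q$ is Frobenius, then $\delta(x)=xd^1\ot d^2$, so $\varphi(x)=x$ by
counitality. Conversely, if $\varphi$ is the identity then, by (1),
$$
xd^1\ot d^2=\td^1\,\eps_Q(\td^2xd^1)\ot d^2=\td^1\ot\varphi(\td^2x)=\delta(x).
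$$
This formula for $\delta$ implies the missing Frobenius law.
\end{proof}

\begin{proposition}\label{prop:base}
Consider an opmonoidal datum on $\M$ satisfying \textup{(W1)}, \textup{(W4)}
and \textup{(W5)}. Then the object $R$ splitting $s$ is a separable half
Frobenius monoid. It is Frobenius if and only if \textup{(W1)--(W5)} all hold.
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{lem:R}. For any $g:X\to H$ we have
$$
s\circ g=(H\ot(\eps\circ m_K\circ Tg))\circ\nu_{K,X}.
$$
By (C) and associativity of $m$, the right hand side is the same for
$g=m_K\circ Ts$ as for $g=m_K$. So $s\circ m_K\circ Ts=s\circ m_K$, as in
\cite[Lemma 1.7]{BLS}. It follows that $R$ is a $T$-algebra with action
$P\circ m_K\circ TI$, and that $P$ is $T$-linear. Put
$$
\eta_R=P\circ\eta,\qquad \eps_R=\eps\circ I,\qquad
\rho_A=(A\ot\eps_R)\circ E_{A,R},
$$
$$
\mu=\rho_R,\qquad\delta=E_{R,R}\circ(\eta_R\ot R).
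$$
By \eqref{eq:unit},
$\eps_R\circ P=\eps\circ s=\eps\circ l_H\circ(\eta\ot H)=\eps$. Hence
$\rho_A\circ(A\ot P)=r_A$. Now $r_A$ is $T$-linear by (W1), and $A\ot P$ is
$T$-linear and split epic in $\M$. So $\rho_A$ is $T$-linear. It is also
natural in $A$.

By absorption, $\rho_{R\ot R}=(R\ot\mu)\circ E_{R,R,R}$. Using the
$T$-linearity of $\mu$, respectively (W4), we deduce
\begin{equation}\label{eq:rho}
\rho_{R\ot R}=E_{R,R}\circ(R\ot\mu),\qquad
\rho_{R\ot R}=(R\ot\mu)\circ(E_{R,R}\ot R).
\end{equation}
Naturality of $\rho$ and the first of these equations give
$\mu\circ(\mu\ot R)=\mu\circ\rho_{R\ot R}=\mu\circ(R\ot\mu)$. By
\eqref{eq:unit},
$$
\mu\circ(R\ot\eta_R)=r_R\circ(R\ot\eta)=R,\qquad
(\eps_R\ot R)\circ\delta=l_R\circ(\eta\ot R)=R .
$$
The three morphisms $\mu\circ(\eta_R\ot R)$, $(R\ot\eps_R)\circ\delta$ and
$\mu\circ\delta$ coincide by their definitions. Precomposed with $P$ they give
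$r_R\circ(\eta_R\ot H)=P\circ s=P$, so they are identities.

Next consider $\Delta=\tau_{K,K}:H\to H\ot H$. It is $T$-linear, so that
$E_{H,H}\circ\Delta=\Delta$, and it is coassociative with counit $\eps$. Using
$P=P\circ s$ and the $T$-linearity of $P$, $r_H$ and $\Delta$, we compute
\begin{align*}
(P\ot H)\circ\Delta
&=E_{R,H}\circ((P\circ s)\ot H)\circ\Delta\\
&=E_{R,H}\circ((P\circ r_H)\ot H)\circ(\eta\ot\Delta)\\
&=(P\ot\eps\ot H)\circ E_{H,H,H}\circ(\eta\ot\Delta)\\
&=(P\ot\eps\ot H)\circ(H\ot\Delta)\circ k_H=(P\ot H)\circ k_H .
\end{align*}
Therefore $(P\ot P)\circ\Delta=(P\ot P)\circ k_H=\delta\circ P$. As $P$ is
split epic, $\delta$ is coassociative and $T$-linear. Naturality of $\rho$ and
the second equation in \eqref{eq:rho} now give
$$
\delta\circ\mu=\rho_{R\ot R}\circ(\delta\ot R)=(R\ot\mu)\circ(\delta\ot R).
$$
So $R$ is a separable half Frobenius monoid.

Finally, $\delta\circ\eta_R=(P\ot P)\circ D$ and
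$\eps_R\circ\mu=\beta\circ(I\ot I)$. By Lemmas \ref{lem:R} and
\ref{lem:half}\,(4), $R$ is Frobenius exactly when (S) holds, and Theorem
\ref{thm:main}\,(1) applies.
\end{proof}

In the other direction, we modify the weak bimonad $Q\ot\bullet\ot Q$
associated in \cite{BLS} to a separable Frobenius monoid $Q$.

\begin{proposition}\label{prop:LQ}
Let $Q$ be a separable half Frobenius monoid and let $L$ be as in Lemma
\ref{lem:half}. The monad $T=L\ot\bullet\ot Q$ has an opmonoidal structure
which satisfies \textup{(W1)}, \textup{(W3)}, \textup{(W4)} and \textup{(W5)},
and which satisfies \textup{(W2)} only if $Q$ is Frobenius.
\end{proposition}

\begin{proof}
By \eqref{eq:pare}, $d$ factorizes through $Q\ot L$. With $v$ in $L$ and $q$
in $Q$, define
$$
\tau_{X,Y}(v\ot x\ot y\ot q)=(v\ot x\ot d^1)\ot(d^2\ot y\ot q),\qquad
\tau_0(v\ot q)=\eps_Q(vq).
$$
Coassociativity is clear. The counit laws are $\eps_Q(vd^1)d^2=v$ and
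$d^1\eps_Q(d^2q)=q$, which hold by the definition of $L$ and by Lemma
\ref{lem:half}\,(1). The left hand side of (W5) sends
$v\ot v'\ot x\ot y\ot q'\ot q$ to
$$
(vv'\ot x\ot d^1\td^1)\ot(\td^2d^2\ot y\ot q'q),
$$
so (W5) follows from Lemma \ref{lem:half}\,(2).

The $T$-algebras are the $L$-$Q$-bimodules. For these,
$\alpha_{A\ot B}(v\ot x\ot y\ot q)=vxd^1\ot d^2yq$. Hence all the morphisms in
Lemma \ref{lem:translate}\,(3) and (4) send $x\ot y\ot z$ to
$xd^1\ot d^2y\td^1\ot\td^2z$. This proves (W3) and (W4). Furthermore
$H=L\ot Q$ and
$$
r_A(x\ot v\ot q)=xd^1\eps_Q(d^2vq)=xvq .
$$
So $r_A\circ\alpha_{A\ot H}$ sends $v'\ot x\ot v\ot q\ot q'$ to
$v'xd^1d^2vqq'=v'xvqq'$, as does $\alpha_A\circ Tr_A$. This proves (W1).

Finally, $s(v\ot q)=1\ot vq$ and $t(v\ot q)=\varphi(vq)\ot1$. If (W2) holds,
then $t$ is negligible, so $s\circ t=s$. This gives $1\ot\varphi(q)=1\ot q$,
and multiplying the factors we get $\varphi(q)=q$. By Lemma
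\ref{lem:half}\,(4), $Q$ is Frobenius.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a Cauchy complete monoidal category $\M$, the following are equivalent.
\begin{enumerate}
\item Every opmonoidal datum on $\M$ satisfying \textup{(W1)}, \textup{(W4)}
and \textup{(W5)} satisfies all five axioms, and so defines a weak bimonad.
\item For opmonoidal data on $\M$, axiom \textup{(W2)} follows from the other
four.
\item Every separable half Frobenius monoid in $\M$ is Frobenius.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Proposition \ref{prop:LQ} shows that (2) implies (3),
and Proposition \ref{prop:base} that (3) implies (1).
\end{proof}

\section{An example: weak bialgebras over commutative rings}\label{sec:wba}

Let $k$ be a commutative ring, and let $B$ be a $k$-module which is both an
algebra and a coalgebra $(B,\Delta,\eps)$. The monad $B\ot\bullet$ on
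$\Mod(k)$ is an opmonoidal datum, with $\tau_0=\eps$ and
$\tau(b\ot x\ot y)=b_{(1)}\ot x\ot b_{(2)}\ot y$. Here
$$
s(h)=1_{(1)}\eps(1_{(2)}h),\qquad t(h)=\eps(1_{(1)}h)1_{(2)} .
$$
Axiom (W5) says that $\Delta(bh)=\Delta(b)\Delta(h)$, and the others read
\begin{align*}
&\text{(W1)}\quad b\,s(h)=b_{(1)}\eps(b_{(2)}h),&
&\text{(W3)}\quad (\Delta(1)\ot1)(1\ot\Delta(1))=\Delta^2(1),\\
&\text{(W2)}\quad b\,t(h)=\eps(b_{(1)}h)b_{(2)},&
&\text{(W4)}\quad (1\ot\Delta(1))(\Delta(1)\ot1)=\Delta^2(1).
\end{align*}
One calls $B$ a \emph{weak bialgebra} \cite{BNS} if it satisfies (W3), (W4),
(W5) and
\begin{equation}\label{eq:counit}
\eps(ab_{(1)})\eps(b_{(2)}h)=\eps(abh)=\eps(ab_{(2)})\eps(b_{(1)}h).
\end{equation}

\begin{corollary}\label{cor:wba}
An algebra and coalgebra $B$ over a commutative ring is a weak bialgebra if
and only if, for all $b,h\in B$,
$$
\Delta(bh)=\Delta(b)\Delta(h),\quad
(1\ot\Delta(1))(\Delta(1)\ot1)=\Delta^2(1),\quad
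\eps(bh)=\eps(b1_{(1)})\eps(1_{(2)}h).
$$
\end{corollary}

\begin{proof}
The conditions are clearly necessary. They are (W5), (W4) and (C), so they
imply (W1)--(W5) by Theorem \ref{thm:main} and Proposition
\ref{prop:finite}\,(1). Then $s$ and $t$ are negligible, so
$\eps(ab\,s(h))=\eps(abh)=\eps(ab\,t(h))$. By (W1) and (W2), this is
\eqref{eq:counit}.
\end{proof}

The last condition in the corollary is one of the original counit axioms of
B\"ohm and Szlach\'anyi \cite{BSz}. Note that $B$ need not be finitely
generated or flat.

The following examples delimit what can be omitted. The first three are
elementary, and the phenomenon in (2) and (3) is known from \cite{Nill}.

\begin{example}\label{ex:Z}
In each case $k=\mathbb Z$ and $B$ is free of finite rank.

(1) \emph{All axioms except \textup{(W5)}.} Let $B=\mathbb Z[x,y]/(x^2,y^2)$,
with $1$ grouplike and $x$, $y$, $xy$ primitive. Then $\Delta(1)=1\ot1$ and
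$\eps$ is an algebra map, so (W1)--(W4) hold. But
$\Delta(x)\Delta(y)-\Delta(xy)=x\ot y+y\ot x$.

(2) \emph{\textup{(W3)}, \textup{(W4)} and \textup{(W5)}, but not
\textup{(W1)}.} Let $B=\mathbb Z[x]/(x^2)$, with $1$ and $x$ grouplike. Then
$\Delta$ is a unital algebra map. But $x\,s(x)=x$, while $x\,\eps(x^2)=0$.

(3) \emph{\textup{(W1)}, \textup{(W2)} and \textup{(W5)}, but not
\textup{(W4)}.} Let $B$ have a basis of orthogonal idempotents $x,y$, and put
$$
\Delta(x)=x\ot x,\qquad \Delta(y)=x\ot y+y\ot x,\qquad \eps(x)=1,\qquad\eps(y)=0.
$$
Then $\Delta$ is multiplicative and $\eps$ is an algebra map, which gives the
three axioms. The coefficient of $y\ot x\ot y$ is $1$ on the left hand side of
(W4) and $0$ on the right.

(4) \emph{\textup{(W1)}, \textup{(W3)} and \textup{(W5)}, but not
\textup{(W4)}.} Let $B$ be generated by $x$ and $y$, subject to $x^2=x$,
$y^2=y$ and $xy=0$. It has the basis $1,x,y,yx$. Write $\bar x=1-x$. Let $x$,
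$y$ and $yx$ be grouplike, and put
$$
\Delta(1)=1\ot x+y\ot\bar x,\qquad \eps(1)=1 .
$$
This is counital, and it is coassociative because both iterates of $\Delta$
send $1$ to
$$
\Delta^2(1)=1\ot x\ot x+y\ot\bar x\ot x+y\ot y\ot\bar x .
$$
The element $\Delta(1)$ is idempotent and acts as a two-sided identity on
$x\ot x$ and on $y\ot y$. So (W5) holds. Multiplying out, we find
\begin{align*}
(\Delta(1)\ot1)(1\ot\Delta(1))&=\Delta^2(1),\\
(1\ot\Delta(1))(\Delta(1)\ot1)&=\Delta^2(1)+(1-y)\ot yx\ot\bar x .
\end{align*}
Thus (W3) holds and (W4) fails. We have $s(1)=s(x)=1$ and $s(y)=s(yx)=y$.
Since $\eps(bx)=\eps(b)$ for all $b$, condition (C) holds, and (W1) follows by
Lemma \ref{lem:W2}.

(5) \emph{\textup{(W2)}, \textup{(W4)} and \textup{(W5)}, but not
\textup{(W3)}.} Take the opposite comultiplication in (4).
\end{example}

\begin{remark}\label{rem:transport}
These examples make sense in any non-zero additive monoidal category. If $B$
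has rank $n$, put $TX=X^{\oplus n}$, and define $m$, $u$, $\tau$ and $\tau_0$
by the integer matrices of structure constants of $B$. The two sides of each
axiom are then given by the same integer matrices as over $\mathbb Z$. So the
axioms which held continue to hold. For each axiom shown to fail, the two
matrices differ by $\pm1$ in some entry. Since the identity of $K$ is not
zero, that axiom still fails at $X=Y=Z=K$.
\end{remark}

\section{Independence of the axioms}\label{sec:indep}

We now show that, for additive categories, the finiteness hypothesis in
Theorem \ref{thm:main} cannot be weakened. The counterexample will be
constructed through its category of algebras. For this we need the following
refinement of \cite[Proposition 1.6]{BLS}.

\begin{lemma}\label{lem:split}
Let $T$ be a monad on $\M$ such that $\M^T$ is monoidal and $U:\M^T\to\M$ is
split. Then the opmonoidal structure \eqref{eq:tau} satisfies \textup{(W1)},
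\textup{(W2)} and \textup{(W5)}. It satisfies \textup{(W3)} if and only if $U$
obeys \textup{(F1)}, and \textup{(W4)} if and only if $U$ obeys \textup{(F2)}.
\end{lemma}

\begin{proof}
Let $(A,a)$ and $(B,b)$ be $T$-algebras. Since $a\bx b$ is a morphism of
algebras, naturality of $i$ and $p$ gives
$$
\alpha_{A\ot B}:=(a\ot b)\circ\tau_{A,B}=i_{A,B}\circ(a\Box b)\circ Tp_{A,B}.
$$
As $U$ is split, this action is associative, $i_{A,B}$ and $p_{A,B}$ are
$T$-linear, and $E_{A,B}=i_{A,B}\circ p_{A,B}$. Associativity makes
$\tau_{X,Y}=\alpha_{TX\ot TY}\circ T(u_X\ot u_Y)$ a $T$-linear morphism, which
is (W5).

The morphism $g=a_R\circ Tp_0:H\to R$ is $T$-linear and $\eps=i_0\circ g$.
Hence
$$
r_A=(A\ot i_0)\circ i_{A,R}\circ(A\bx g)\circ p_{A,H}.
$$
This is $T$-linear, because $(A\ot i_0)\circ i_{A,R}$ is the unit constraint
of $\M^T$. So (W1) holds, and symmetrically (W2).

By absorption and the $T$-linearity of $i_{A,B}$, and then by coassociativity
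of $i$,
\begin{align*}
E_{A,B,C}&=(i_{A,B}\ot C)\circ E_{A\Box B,C}\circ(p_{A,B}\ot C)\\
&=(A\ot i_{B,C})\circ i_{A,B\Box C}\circ p_{A\Box B,C}\circ(p_{A,B}\ot C).
\end{align*}
So the equation in Lemma \ref{lem:translate}\,(4) is (F2), precomposed with
the split epimorphism $p_{A,B}\ot C$ and postcomposed with the split
monomorphism $A\ot i_{B,C}$. The two are therefore equivalent. The claim about
(W3) is the mirror image.
\end{proof}

\begin{proposition}\label{prop:triangular}
Let $\M$ be an additive Cauchy complete monoidal category which is not right
finite. Then there is a monad $T$ on $\M$ such that $\M^T$ is monoidal, and
$U$ is split and obeys \textup{(F2)}, while \textup{(F1)} fails when all three
arguments are the monoidal unit.
\end{proposition}

\begin{proof}
In this proof we write $\ot$ as juxtaposition. We construct a monoidal
category $\N$ and a monadic functor $W:\N\to\M$ with the stated properties.
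They can then be transported along the comparison equivalence $\N\to\M^T$.

\emph{Step 1: an object which is larger than its double dual.} By
\eqref{eq:pare}, some object $X_0$ has a dual $X_1$ which is a proper retract
of $X_0$. Then $X_1$ has a dual $X_2$ which is a proper retract of $X_1$, and
$X_2$ has a dual $X_3$ which is a proper retract of $X_2$. So there is a split
epimorphism $\theta_0:X_1\to X_3$ with a kernel $J\neq0$. Being a retract of
$X_1$, the object $J$ has a predual $J'$. Put
$$
\gamma=\ev_{X_2}\circ(\theta_0X_2)\circ\coev_{X_1}:K\to K,
$$
$$
Y=X_1\oplus K\oplus K,\qquad V=Y^*=X_2\oplus K\oplus K,\qquad
V^*=X_3\oplus K\oplus K .
$$
The object $Y$ has a predual $Y'$. The morphism
$$
\theta=\theta_0\oplus\begin{pmatrix}1-\gamma&1\\1&0\end{pmatrix}:Y\to V^*
$$
is split epic with kernel $J$, since the matrix is invertible. We use it to
identify $Y$ with $V^*\oplus J$. The morphism
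$w=\ev_V\circ(\theta V):YV\to K$ then obeys
\begin{equation}\label{eq:trace}
w\circ\coev_Y=\gamma+(1-\gamma)=1 .
\end{equation}

\emph{Step 2: the functor $W$.} An object of $\N$ is a triple
$A=(A_1,A_2,\xi_A)$, consisting of two objects of $\M$ and a morphism
$\xi_A:JA_2\to A_1J$. A morphism $A\to B$ is a pair $f_j:A_j\to B_j$ such that
$(f_1J)\circ\xi_A=\xi_B\circ(Jf_2)$. This category is monoidal, with unit
$(K,K,J)$ and product
$$
A\bx B=\big(A_1B_1,\ A_2B_2,\ (A_1\xi_B)\circ(\xi_AB_2)\big).
$$
Define $WA=VA_1Y\oplus A_2$. We display its three summands as a triangular
matrix
$$
WA=\begin{pmatrix}VA_1V^*&VA_1J\\0&A_2\end{pmatrix}.
$$

Let $p_{A,B}:(WA)(WB)\to W(A\bx B)$ be matrix multiplication. That is, it
vanishes except for the components
\begin{align*}
VA_1\,\ev_V\,B_1Y&:(VA_1V^*)(VB_1Y)\to VA_1B_1Y,\\
VA_1\,\xi_B&:(VA_1J)B_2\to VA_1B_1J,
\end{align*}
and the identity of $A_2B_2$. Let $p_0$ have the components
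$\coev_V:K\to VV^*$ and $1:K\to K$. Clearly $p$ is natural. Both ways of
forming a triple product vanish outside the summands
$$
(VA_1V^*)(VB_1V^*)(VC_1Y),\quad (VA_1V^*)(VB_1J)C_2,\quad (VA_1J)B_2C_2,\quad
A_2B_2C_2 .
$$
They agree on the first two by functoriality of $\ot$, on the third by the
definition of $\xi_{B\bx C}$, and trivially on the fourth. The unit laws
follow from the snake equations for $V$ and the fact that $\xi$ is the
identity for the unit object. So $W$ is monoidal.

Let $i_{A,B}$ have the components
$$
VA_1\,\coev_Y\,B_1Y:VA_1B_1Y\to(VA_1Y)(VB_1Y)
$$
and the identity of $A_2B_2$. Let $i_0$ have the components $\ev_Y:VY\to K$
and $1:K\to K$. This structure is natural and coassociative, and it is
counital by the snake equations for $Y$. So $W$ is opmonoidal. The restriction
of $p_{A,B}$ to $(VA_1Y)(VB_1Y)$ is $VA_1\,w\,B_1Y$. Hence $W$ is split, by
\eqref{eq:trace}.

\emph{Step 3: the Frobenius laws.} The restriction of $p_{A,C}$ to
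$(VA_1Y)(WC)$ has the form $VA_1\,\omega_C$, for a morphism
$\omega_C:Y(WC)\to C_1Y$ which does not depend on $A$. So on
$(VA_1B_1Y)(WC)$ both sides of (F2) are equal to
$VA_1\,\coev_Y\,B_1\,\omega_C$. On $A_2B_2(WC)$ both sides are the projection
onto $A_2B_2C_2$. Thus (F2) holds.

Now let all three arguments be the unit, whose image under $W$ is
$Q=VY\oplus K$. Restrict (F1) to the summand $(VJ)K$ of $QQ$. The left hand
side is the inclusion of this summand. The right hand side factorizes through
the summand $(VY)(VY)$, so its component in $(VJ)K$ is zero. But $VJ\ne0$,
since it has $J$ as a retract. So (F1) fails.

\emph{Step 4: monadicity.} Write $W$ as the composite of the forgetful functor
$O:\N\to\M\times\M$ and the functor $W_0(A_1,A_2)=VA_1Y\oplus A_2$. Morphisms
$JA_2\to A_1J$ correspond naturally to morphisms $JA_2J'\to A_1$. So $O$ is
monadic, with monad $(A_1,A_2)\mapsto(A_1\oplus JA_2J',A_2)$. The functor
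$W_0$ has the left adjoint $X\mapsto(V^*XY',X)$. Hence $W$ has a left adjoint.

Since $K$ is a retract of both $V$ and $Y$, each $A_j$ is a retract of $WA$,
naturally in $A$. Denote the section and the retraction by $\iota_j$ and
$\pi_j$. It follows that $W$ reflects isomorphisms. Let $f,g:A\to B$ be such
that $Wf$ and $Wg$ have a split coequalizer. Up to exchanging $f$ and $g$,
there is then a morphism $h:WB\to WA$ with
$$
Wf\circ h=WB,\qquad Wg\circ h\circ Wf=Wg\circ h\circ Wg .
$$
The morphism $h_j=\pi_j\circ h\circ\iota_j$ obeys the same equations with
respect to $f_j$ and $g_j$. Splitting the idempotent $g_j\circ h_j$ yields a
split coequalizer of $f_j$ and $g_j$. As $O$ is monadic, $f$ and $g$ have a
coequalizer which $O$ sends to a split one. So $W$ preserves it. By Beck's
theorem \cite[Section VI.7]{ML}, $W$ is monadic.
\end{proof}

Call a subset of the axioms (W1)--(W5) \emph{sufficient} over $\M$ if every
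opmonoidal datum on $\M$ which satisfies it satisfies all five. For Cauchy
complete $\M$, these are the subsets which can replace (W1)--(W5) in Theorem
\ref{thm:BLS}.

\begin{theorem}\label{thm:classification}
Let $\M$ be a non-zero additive Cauchy complete monoidal category. A subset of
the axioms is sufficient over $\M$ if and only if at least one of the
following holds:
\begin{enumerate}
\item it consists of all five axioms;
\item it contains \textup{(W1)}, \textup{(W4)} and \textup{(W5)}, and $\M$ is
right finite;
\item it contains \textup{(W2)}, \textup{(W3)} and \textup{(W5)}, and $\M$ is
left finite.
\end{enumerate}
\end{theorem}

\begin{proof}
These subsets are sufficient by Theorem \ref{thm:main} and its mirror image.

Conversely, let $\Sigma$ be a sufficient proper subset, and identify the
axioms with their numbers. By Example \ref{ex:Z} and Remark
\ref{rem:transport}, $\Sigma$ is not contained in any of
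$$
\{1,2,3,4\},\quad\{3,4,5\},\quad\{1,2,5\},\quad\{1,3,5\},\quad\{2,4,5\}.
$$
So it contains $\{1,4,5\}$ or $\{2,3,5\}$. By symmetry we may assume the
former. Being proper, $\Sigma$ is then contained in $\{1,2,4,5\}$ or in
$\{1,3,4,5\}$.

Suppose that $\M$ is not right finite, and take the monad of Proposition
\ref{prop:triangular}. By Lemma \ref{lem:split}, it shows that $\{1,2,4,5\}$
is not sufficient. The image of the monoidal unit under its forgetful functor
is a separable half Frobenius monoid which is not Frobenius. By Proposition
\ref{prop:LQ}, $\{1,3,4,5\}$ is not sufficient either. This contradiction
shows that $\M$ is right finite.
\end{proof}

\begin{corollary}\label{cor:independent}
There is a closed symmetric monoidal abelian category over which none of the
axioms \textup{(W1)--(W5)} follows from the other four.
\end{corollary}

\begin{proof}
Let $\mathcal R$ be the category of relations between the sets $\mathbb N^j$,
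$j\geq0$. It is symmetric monoidal under the cartesian product of sets. Regard
$$
d=\{(n,n+1):n\in\mathbb N\},\qquad b=\{(n+1,n):n\in\mathbb N\}
$$
as morphisms $\mathbb N^0\to\mathbb N^2$ and $\mathbb N^2\to\mathbb N^0$. They
obey the first snake equation, whereas $\varphi$ is the partial identity
$\{(n+1,n+1):n\in\mathbb N\}$. Let $\M$ be the category of presheaves of
abelian groups on $\mathcal R$, with the Day convolution product. The functor
$X\mapsto\mathbb Z\mathcal R(-,X)$ is faithful and strong monoidal, so $\M$ is
not right finite. Being symmetric, it is not left finite either. Now apply
Theorem \ref{thm:classification}.
\end{proof}

\begin{remark}
None of the four conditions in Theorem \ref{thm:main}\,(1) can be omitted. For
(S) this follows from Corollary \ref{cor:independent}. In parts (1), (2) and
(3) of Example \ref{ex:Z} we have $s(h)=\eps(h)1$ and $\beta=\eps\ot\eps$, so
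(S) holds. Among the four conditions, these examples violate only (W5), only
(C) and only (W4), respectively.
\end{remark}

\end{document}
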